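# Torsion pairs beyond crepant contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimpi classified the t-structures that are intermediate with respect to the perverse heart of a 3-fold flopping contraction. This paper finds the exact range of that classification among contractions with one-dimensional fibers whose source is a local complete intersection, generically regular along the closed fiber. The dimension is arbitrary, and the contraction need not be small, crepant or birational. The classification holds if and only if the anticanonical bundle is nef and the closed fiber is generically curvilinear. For surfaces and Gorenstein terminal 3-folds, the first condition suffices. In every other case there is an infinite family of bricks in a class other than that of a point.

---

A classification is not complete until one knows where it stops being true. Perverse coherent sheaves are defined on every contraction of rational curves, and so is the problem of listing their torsion pairs. The general answers found so far concern crepant contractions. This paper determines how much further they reach.

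Let $(R,\mathfrak m)$ be a complete local noetherian $\mathbb C$-algebra with residue field $\mathbb C$. By a *contraction* we mean a projective morphism $\pi\colon X\to Z=\operatorname{Spec}R$ with $\mathbf R\pi_*\mathcal O_X=\mathcal O_Z$, whose scheme-theoretic closed fiber $\underline C$ has dimension one. It need not be birational.

Let $\mathbf D^0X$ be the derived category of bounded coherent complexes supported on $\underline C$, and let $\delta\in\mathbf KX=K_0(\mathbf D^0X)$ be the class of a skyscraper sheaf. Van den Bergh [VdB] constructs a module-finite $R$-algebra $\Lambda$ whose finite length modules form the perverse heart $H\subset\mathbf D^0X$. The *intermediate hearts* are the tilts $F*T[-1]$ of $H$ in torsion pairs $(T,F)$.

**Hearts of affine type.** Shimpi [Sh] describes the intermediate hearts of a flopping contraction through its birational models. Without crepancy these models need not be derived equivalent to $X$, so we use the numerical form of his theorem.

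The *heart cone* of an intermediate heart consists of the real linear forms on $\mathbf KX$ that are non-negative on it. It is full-dimensional exactly when the heart is *algebraic*, that is, a length category with finitely many simples.

For a heart cone $\sigma$, let $H_{\rm ss}(\sigma)$ be the category of semistable objects for a generic form in $\sigma$. Call a stable object a *point* if it has class $\delta$ and has no extensions, in either order, with any other stable object. Let $P_\sigma$ be the set of points, and let $W_\sigma$ be the extension closure of the remaining stable objects. Then
$$H_{\rm ss}(\sigma)=W_\sigma\oplus\bigoplus_{p\in P_\sigma}\langle p\rangle .$$
A heart with cone $\sigma$ is determined by the torsion class it induces on this category. That amounts to a subset of $P_\sigma$ and a tilt of $W_\sigma$.

**Definition.** The heart $H$ is *of affine type* if the non-algebraic intermediate hearts have only finitely many heart cones, and for each such cone $\sigma$:

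1. $\sigma$ is non-zero and lies in the hyperplane $\{\delta=0\}$;
2. $W_\sigma$ has finitely many simples;
3. every heart with cone $\sigma$ induces an algebraic tilt of $W_\sigma$.

Every intermediate heart is then algebraic, or is given by one of finitely many cones, a set of points, and an algebraic tilt of the rest. For a flop this is the main theorem of [Sh]. There $P_\sigma$ is the set of closed points of a birational model away from some contracted curves, and $W_\sigma$ is the perverse heart of those curves.

**Classification of intermediate hearts.** We consider contractions satisfying

$$X\text{ is a local complete intersection, and is regular at the generic points of }\underline C.\tag{$*$}$$

This includes regular schemes of every dimension, Gorenstein terminal 3-folds, and normal complete intersection surfaces, even with non-rational singularities. We call $\underline C$ *generically curvilinear* if its local rings at its generic points are principal ideal rings. This holds if $\underline C$ is reduced, or lies on a normal surface.

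**Theorem A.** *For a contraction satisfying $(*)$, the following are equivalent.*

1. *The perverse heart $H$ is of affine type.*
2. *Each class in $\mathbf KX$ other than $\delta$ contains only finitely many bricks of $H$.*
3. *The divisor $-K_X$ is nef, and $\underline C$ is generically curvilinear.*
4. *There is a 3-fold flopping contraction over an isolated cDV singularity, with closed fiber $\underline C$ and algebra $\Lambda'$, and a surjection $\Lambda'\to\Lambda/\mathfrak m\Lambda$ matching the vertex idempotents.*

*If $\dim X\le 2$, or if $X$ is a 3-fold with cDV singularities, these conditions hold if and only if $-K_X$ is nef.*

For Gorenstein terminal 3-folds the classification therefore extends from flops to Mori contractions of divisors to curves, conic bundles, crepant divisorial contractions, and all mixtures of these. It fails as soon as one contracted curve is $K_X$-positive. On a resolution of a rational surface singularity, it holds exactly when no exceptional curve has self-intersection below $-2$.

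Neither half of $(*)$ can be dropped (Remark 4.6). For the higher-dimensional and more singular $X$ not covered by the last sentence of the theorem, we do not decide whether the second condition in (3) follows from the first.

**Heart fans and bricks.** Condition (4) makes the classification explicit.

**Theorem B.** *Suppose the conditions of Theorem A hold, and let $H'$ be the perverse heart of the flopping contraction in (4).*

1. *Each torsion class of $H$ is determined by the $\Lambda/\mathfrak m\Lambda$-modules it contains. These are the $\Lambda/\mathfrak m\Lambda$-modules in some torsion class of $H'$.*
2. *Each heart cone of $H$ is non-zero, and is a union of cones in the restricted affine Dynkin arrangement of $H'$.*
3. *The bricks of $H$ are the bricks of $H'$ that are $\Lambda/\mathfrak m\Lambda$-modules. Their classes are primitive restricted roots.*

**Single curves.** Consider the contraction of the zero section in the total space of $\mathcal O_{\mathbb P^1}(-b)$, where $b\geq1$. The algebra $\Lambda/\mathfrak m\Lambda$ has two vertices, two arrows one way, $b$ arrows the other way, and radical square zero. The blow-up ($b=1$) gives a quotient of the algebra of the crepant case ($b=2$). For $b\ge3$ a wild Kronecker quiver appears, and this is a general phenomenon.

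**Theorem C.** *Assume $(*)$. Let $C\subseteq\underline C$ be an integral curve with $K_X\cdot C=k>0$, such that the contraction of $C$ alone has reduced fiber. Then the representations of the Kronecker quiver with $k+2$ arrows form a full subcategory of $H$. If $\underline C=C$, then some intermediate heart has heart cone $0$.*

**Earlier work.** Shimpi's theorem is an input to this paper, and we do not reprove it. His sequel [Sh2] goes in another direction, treating complexes of arbitrary amplitude on a single flopping curve.

Kimura [Ki] shows that torsion classes are unchanged by reduction modulo $\mathfrak m$, and Fushimi [Fu] proves a derived version for all t-structures. With [Sh], these results already cover crepant partial resolutions of cDV singularities. Tomonaga [To] studies tilting bundles on arbitrary contractions, and shows that their fan depends only on $\underline C$. The examples above all have the same closed fiber, so the same is not true of the perverse heart.

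What is new here is the non-crepant case and the exact criterion. The passage to quotient algebras in §2 follows the lattice quotients of [DIRRT]. The count of arrows in §3 is modelled on Wemyss's count for surfaces [We]. In §4 we use the standard device of passing to the total space of the canonical bundle, and Reid's method of general hyperplane sections [Re].

**Notation and conventions.** We write $n=\dim X$, $I=\mathfrak m\mathcal O_X$, $\bar\Lambda=\Lambda/\mathfrak m\Lambda$ and $\bar H=\operatorname{mod}\bar\Lambda\subset H$. Every brick lies in $\bar H$, because $\mathfrak m$ acts on it by nilpotent endomorphisms.

A *general* element of $\mathfrak m$ is a general linear combination of fixed generators. If $X$ is Cohen–Macaulay, prime avoidance shows that up to $n-1$ general elements form a regular sequence on $\mathcal O_X$. A singularity is *cDV* if its general surface section is Du Val. A contraction is *algebraisable* if it arises from a projective morphism of varieties by completing the base at a closed point.

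## § 1 Contractions and their algebras

**§ 1.1 Van den Bergh's equivalence.** We recall the following from [VdB, §3], for an arbitrary contraction.

The functor $\mathrm H^1$ is right exact on coherent sheaves. So $\mathrm H^1(\mathcal F\otimes\mathcal G)=0$ whenever $\mathrm H^1(\mathcal F)=0$ and $\mathcal G$ is globally generated. We have $\mathbf R\Gamma(\mathcal O_{\underline C})=\mathbb C$, so $\underline C$ is Cohen–Macaulay. Its reduced components $C_1,\dots,C_r$ are projective lines, with multiplicities $\ell_1,\dots,\ell_r$.

The group $\operatorname{Pic}X$ has a basis $L_1,\dots,L_r$ dual to the $C_i$, and nef line bundles are globally generated. There is a unique globally generated bundle $\mathcal M_i$ of rank $\ell_i$ and determinant $L_i$ with $\mathrm H^1(\mathcal M_i^\vee)=0$. The bundle $\mathcal V=\mathcal O_X\oplus\bigoplus\mathcal M_i^\vee$ is tilting, and
$$\Lambda=\operatorname{End}\mathcal V,\qquad H=\{x\in\mathbf D^0X\mid \operatorname{Ext}^j(\mathcal V,x)=0\text{ for }j\ne0\}.$$
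Thus $H$ contains every sheaf in $\mathbf D^0X$ with $\mathrm H^1=0$. Its simples are $S_0=\omega_{\underline C}[1]$ and $S_i=\mathcal O_{C_i}(-1)$, and $\delta=[S_0]+\sum\ell_i[S_i]$. Length at the generic point of $C_i$ defines a linear form $\operatorname{rk}_i$ on $\mathbf KX$, which vanishes on $\delta$.

A sheaf in $\mathbf D^0X$ is *null* if it has no cohomology. The null sheaves are exactly the iterated extensions of $S_1,\dots,S_r$. An example is the ideal of a closed point in $\mathcal O_{\underline C}$.

**§ 1.2 Changing the dimension.** Equations can be added or removed without changing $\bar\Lambda$.

**Lemma 1.1.** *Let $Y\subset X$ be cut out by elements $h_1,\dots,h_k\in\mathfrak m$ that form a regular sequence on $\mathcal O_X$. Then $Y\to\operatorname{Spec}R/(h)$ is a contraction with closed fiber $\underline C$ and algebra $\Lambda/(h)$.*

*Proof.* Let $\mathcal G$ be a bundle with $\mathrm H^1(\mathcal G)=0$. Then $\mathbf R\Gamma(\mathcal G|_Y)$ is the Koszul complex of $h$ on $\mathrm H^0(\mathcal G)$. It lives in degrees both $\le0$ and $\ge0$, so it equals $\mathrm H^0(\mathcal G)/(h)$. Apply this to $\mathcal O_X$, $\mathcal M_i^\vee$ and $\mathcal End\,\mathcal V$, and use the uniqueness of the $\mathcal M_i$. ∎

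**Lemma 1.2.** *If $(*)$ holds, then $X$ arises as in Lemma 1.1 from an algebraisable contraction with regular source. This contraction has the same closed fiber, the same algebra $\bar\Lambda$, and the same degrees $K\cdot C_i$.*

*Proof.* Embed $X$ in $\mathbb P^N_S$, where $S=\mathbb C[[t_1,\dots,t_m]]$ surjects onto $R$, and let $\mathcal N$ be the normal bundle. The relative vector fields and the $\partial/\partial t_j$ generate a globally generated subsheaf of $\mathcal N$, with quotient $\mathcal Q$. By the Jacobian criterion and $(*)$, the support of $\mathcal Q$ meets $\underline C$ in a finite set, so it is finite over $Z$. Hence $\mathrm H^1(\mathcal N)=0$, and finitely many sections $\nu_j$ of $\mathcal N$ generate $\mathcal Q$.

These sections define a first order embedded deformation, with parameters $u_j$. Obstructions lie in $\mathrm H^1(\mathcal N)$ [Ha, §6], so it extends to all orders. Grothendieck's existence theorem gives $X_1\subset\mathbb P^N_{S[[u]]}$, on which $u$ is a regular sequence cutting out $X$. By the choice of the $\nu_j$ and the Jacobian criterion, $X_1$ is regular.

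By Popescu's theorem [Po], $S[[u]]$ is a filtered colimit of smooth $\mathbb C[t,u]$-algebras. So a finite locally free resolution $\cdots\to\mathcal E_1\to\mathcal O$ of $\mathcal O_{X_1}$ descends to a complex on $\mathbb P^N_B$, for one such algebra $B$. The completion of $B$ at the relevant point is $S[[u,w]]$, and we may choose $w$ so that the map to $S[[u]]$ is reduction modulo $(w)$.

By Nakayama's lemma, over this completion the complex resolves a subscheme $X_2$ on which $w$ is a regular sequence cutting out $X_1$. Thus $X_2$ is regular. Nakayama's lemma also gives $\mathrm H^1(\mathcal O_{X_2})=0$ and $\mathrm H^0(\mathcal O_{X_2})/(u,w)=R$. So $X_2\to\operatorname{Spec}\mathrm H^0(\mathcal O_{X_2})$ is the required contraction. The last assertion follows from Lemma 1.1 and adjunction. ∎

## § 2 Numerical hearts under quotients

**§ 2.1 The heart fan.** Let $W$ be a length category with finitely many simples. The cone of a torsion pair $(T,F)$ in $W$ is
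$$\{\theta\in\operatorname{Hom}(K_0W,\mathbb R)\mid\theta(T)\le0\le\theta(F)\}.$$
Let $H_{\rm tr}(\theta)$ consist of the objects of $H$ whose non-zero quotients all have $\theta<0$. Let $H_{\rm ss}(\theta)$ consist of the objects with $\theta=0$ whose subobjects all have $\theta\ge0$.

**Theorem 2.1** ([BPPW, Theorem A and Corollary 3.3]). *The cones of torsion pairs and their faces form a complete fan. A tilt is algebraic if and only if its cone is full-dimensional, and the cone then determines it.*

*The torsion classes of $H$ whose cone contains $\theta$ are the classes $H_{\rm tr}(\theta)*U$, for $U$ a torsion class in $H_{\rm ss}(\theta)$. The categories $H_{\rm tr}(\theta)$ and $H_{\rm ss}(\theta)$ are constant on the relative interior of each cone of the fan.*

In particular, $W$ has only countably many algebraic tilts.

**Theorem 2.2** ([Sh, Theorems A, B and C]). *The perverse heart of a 3-fold flopping contraction over an isolated cDV singularity is of affine type. Its heart fan is a restricted affine Dynkin arrangement, and the class of each brick is a primitive restricted root.*

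**§ 2.2 Passing to a quotient.** We use one filtration argument repeatedly. Let $(T,F)$ be a torsion pair in a wide subcategory of $H$. The layers of the $\mathfrak m$-adic filtration of an object $M$ are quotients of powers of $M$. The layers of its filtration by the annihilators of the $\mathfrak m^j$ embed in powers of $M$. Hence

$$T\text{ is filtered by }T\cap\bar H,\qquad F\text{ is filtered by }F\cap\bar H.\tag{2.1}$$

**Proposition 2.3.** *Let $\Lambda'$ and $H'$ come from a second contraction with the same closed fiber. Suppose there is a surjection $\Lambda'\to\bar\Lambda$ matching the vertex idempotents.*

1. *Let $(T,F)$ be a torsion pair in $H$ with cone $\sigma$, and let $\theta\in\sigma$. Then some torsion pair in $H'$ induces the same pair on $\bar H$, and has a cone $\sigma'$ with $\theta\in\sigma'\subseteq\sigma$.*
2. *If $H'$ is of affine type, then so is $H$.*

*Proof.* The category $\bar H$ is closed under subobjects and quotients in both $H$ and $H'$. The three categories have the same Grothendieck group and the same class $\delta$.

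(1) Let $(T',F')$ be the torsion pair of $H'$ generated by $T\cap\bar H$ and $H'_{\rm tr}(\theta)$. Neither maps non-trivially to $F\cap\bar H$, since $\theta\geq 0$ on all subobjects of an object of $F$. So $F\cap\bar H\subseteq F'$, and the two pairs agree on $\bar H$.

All quotients of the generators of $T'$ have $\theta\le0$, and $F'\subseteq H'_{\rm tr}(\theta)^\perp$. Hence $\theta\in\sigma'$. The inclusion $\sigma'\subseteq\sigma$ follows from (2.1).

(2) Suppose $\sigma$ is not full-dimensional. By (1) it is the union of a non-empty set of cones $\sigma'$, none of them full-dimensional. There are finitely many such $\sigma'$, all non-zero and inside $\{\delta=0\}$. So there are finitely many possible $\sigma$, with the same two properties.

Choose $(T',F')$ as in (1) with $\dim\sigma'=\dim\sigma$. Take $\theta$ in the relative interior of $\sigma'$, hence in that of $\sigma$. The $\theta$-stable objects of $H$ are bricks, so they are the $\theta$-stable objects of $H'$ that lie in $\bar H$.

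An extension in $H$ of two non-isomorphic stable objects lies in $\bar H$, since $\mathfrak m$ acts on it through morphisms from the quotient to the subobject. So a point for $H'$ that lies in $\bar H$ is a point for $H$. Consequently the simples of $W_\sigma$ are among the finitely many simples of the category $W'_{\sigma'}\subseteq H'$, and $W_\sigma\cap\bar H\subseteq W'_{\sigma'}$.

Restriction of linear forms from $K_0W'_{\sigma'}$ to $K_0W_\sigma$ is therefore surjective. By (2.1), it maps the cone of the pair induced on $W'_{\sigma'}$ into the cone of the pair induced on $W_\sigma$. The first cone is full-dimensional, so the second is too. ∎

**§ 2.3 Counting bricks.** Affine type leaves room for only one class of moving bricks.

**Proposition 2.4.** *If $H$ is of affine type, each class other than $\delta$ contains finitely many bricks.*

*Proof.* Let $b$ be a brick, and let $T$ be the smallest torsion class containing it. Then $T$ determines $b$ [BCZ, Theorem 1.5], and $b$ maps non-trivially to every non-zero object of $T$.

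Suppose the tilt in $T$ is non-algebraic with cone $\sigma$, and that $T$ contains a point $p\in P_\sigma$. Write $T=H_{\rm tr}(\theta)*U$ with $\theta$ generic in $\sigma$. A non-zero map $b\to p$ factors through the quotient of $b$ lying in $U$, and is surjective. Since $\langle p\rangle$ is a direct summand of $U$, the kernel lies in $T$. If the kernel were non-zero, $b$ would map non-trivially to it, which is impossible for a brick. So $b\cong p$ has class $\delta$.

In all other cases $T$ gives an algebraic tilt of $H$, or is determined by one of finitely many cones $\sigma$ and an algebraic tilt of $W_\sigma$. So only countably many bricks have class other than $\delta$.

The bricks of a given class form an open subset of a variety of $\bar\Lambda$-modules, on which all orbits have the same dimension. Since $\mathbb C$ is uncountable, if there are countably many orbits then each is dense in a component. There are thus finitely many. ∎

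## § 3 Families of bricks

We show that condition (2) of Theorem A implies condition (3).

**§ 3.1 Thick fibers.** The first source of bricks needs no hypothesis on $X$.

**Proposition 3.1.** *If $\underline C$ is not generically curvilinear, then $H$ has uncountably many bricks of class other than $\delta$.*

*Proof.* Let $\eta$ be the generic point of $C_i$, and suppose the maximal ideal $\mathfrak p$ of $\mathcal O_{\underline C,\eta}$ is not principal. Let $\mathfrak n\subset\mathcal O_{\underline C}$ be the ideal of a closed point. A filtration of the null sheaf $\mathfrak n$ by the $S_j$ localises to a composition series
$$\mathcal O_{\underline C,\eta}=\mathfrak a_0\supset\mathfrak a_1\supset\dots\supset\mathfrak a_{\ell_i}=0 .$$
Some $\mathfrak a_{m-1}/\mathfrak a_{m+1}$ is killed by $\mathfrak p$. Otherwise descending induction would give $\mathfrak a_m=\mathfrak p\mathfrak a_{m-1}$ for all $m$, and $\mathfrak p$ would be principal. So there are null subsheaves $\mathfrak n''\subset\mathfrak n'\subseteq\mathfrak n$ such that the stalk of $E=\mathfrak n'/\mathfrak n''$ at $\eta$ is a two-dimensional vector space.

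Exactly two composition factors of $E$ equal $S_i$, so $\mathrm H^0(E\otimes L_i)$ is two-dimensional. For a non-zero section $v$, the image $E_v$ of $v\colon L_i^{-1}\to E$ has the form $\mathcal O_B\otimes L_i^{-1}$. Here $B\subseteq\underline C$ is non-empty and has multiplicity $\mu\le1$ along $C_i$.

We have $\mathrm H^0(E_v)=0$ and $\mathrm H^1(\mathcal O_B)=0$, so
$$0\ge\chi(E_v)=h^0(\mathcal O_B)-\mu\ge0 .$$
Thus $E_v$ is null, and $\mathrm H^0(E_v\otimes L_i)=\mathbb Cv$. Distinct lines $\mathbb Cv$ therefore give distinct null subsheaves of $E$.

The preimage of $E_v$ in $\mathfrak n'$ is the ideal of a subscheme $D_v\supseteq C_i$ with $\mathbf R\Gamma(\mathcal O_{D_v})=\mathbb C$. The sheaves $\mathcal O_{D_v}$ are pairwise non-isomorphic bricks of $H$, with $\operatorname{rk}_i>0$. ∎

**§ 3.2 The residual curve.** Suppose $X$ is regular and $\underline C$ is generically curvilinear. Let $Y\subset X$ be the curve cut out by general elements $h_1,\dots,h_{n-1}\in\mathfrak m$. Put $\mathfr{}\mathfrak a=I\mathcal O_Y$ and $\mathfrak g=\operatorname{Ann}\mathfrak a$, and let $\Gamma\subset Y$ be defined by $\mathfrak g$.

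**Lemma 3.2.** *The scheme $\Gamma$ is Cohen–Macaulay and finite over $Z$, and*
$$\mathfrak a\cap\mathfrak g=0,\qquad \mathfrak a\cong\omega_\Gamma\otimes\omega_X^{-1},\qquad\mathfrak g\cong\omega_{\underline C}\otimes\omega_X^{-1}.$$
*Moreover, $\mathfrak a$ is cyclic at every closed point where $\underline C$ is regular.*

*Proof.* At each generic point of $\underline C$, the ideal $I$ is generated by $n-1$ elements, hence by the $h_j$. So $\underline C$ and $\Gamma$ are geometrically linked by the complete intersection $Y$, which has $\omega_Y=\omega_X|_Y$. The first assertions are then standard [PS].

At a regular closed point $q$ of $\underline C$, the space $I\otimes\mathbb C(q)$ has dimension $n-1$. The tuples $(h_j)$ that span a subspace of codimension at least two in it form a locus of codimension at least four. Since $q$ moves in a curve, a general tuple avoids all of these loci. ∎

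**§ 3.3 Curves of positive canonical degree.** Fix $C=C_i$. Let $\tau$ be the Stein factorisation of the morphism defined by $L=\bigotimes_{j\ne i}L_j$. It contracts $C$ and no other $C_j$. Since $\mathrm H^1(L^m)=0$ for all $m\geq 0$, we have $\mathbf R^1\tau_*\mathcal O_X=0$.

Completing at $\tau(C)$ therefore gives a contraction whose closed fiber $B\subseteq\underline C$ is supported on $C$. Its simples $S=\mathcal O_C(-1)$ and $S'=\omega_B[1]$ are orthogonal bricks. Their Ext groups can be computed on $X$, by flat base change. Both lie in $H$; for $S'$ this follows from Serre duality and $\mathrm H^1(\mathcal V|_B)=0$.

Put $e=\dim\operatorname{Ext}^1(S,S')$. By orthogonality, the extensions $0\to S'^{\oplus a}\to M\to S^{\oplus b}\to0$ form a full subcategory of $H$. It is equivalent to the representations of the Kronecker quiver with $e$ arrows.

**Proposition 3.3.** *Assume $(*)$, that $k=K_X\cdot C>0$, and that $B$ is generically curvilinear. Then $e\ge2$, and $e\ge k+2$ if $B=C$. In particular, $H$ has infinitely many bricks in some class other than $\delta$.*

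*Proof.* To estimate $e$ we may pass to the contraction of $C$, so that $\underline C=B$. The number $e$ then depends only on $\bar\Lambda$. By Lemma 1.2 we may assume $X$ is regular.

Grothendieck duality and $\mathbf R\Gamma(\mathcal O_C(-1))=0$ give
$$\operatorname{Ext}^1(S,S')\cong\operatorname{Ext}^2_X(\mathcal O_{\underline C},\mathcal O_C(-1))\cong\operatorname{Ext}^1_X(I,\mathcal O_C(-1))\supseteq\operatorname{Ext}^1_C(I\otimes\mathcal O_C,\mathcal O_C(-1)).$$
By Riemann–Roch on $C$,
$$e\ge\deg(I\otimes\mathcal O_C).\tag{3.1}$$

Now use the notation of §3.2. The map $\mathcal O_C^{\,n-1}\to I\otimes\mathcal O_C$ given by the $h_j$ is generically an isomorphism, hence injective. Its cokernel is $\mathfrak a\otimes\mathcal O_C$. So $e\ge\operatorname{length}(\mathfrak a\otimes\mathcal O_C)$.

Let $d$ be the degree of the line bundle $(\omega_{\underline C}|_C)/\text{torsion}$. By Lemma 3.2, the ideal $\mathfrak g\mathcal O_C$ has degree $d-k$, so
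$$\operatorname{length}(\mathcal O_\Gamma\otimes\mathcal O_C)=k-d.$$
The ideal of a point in $\mathcal O_{\underline C}$ is null, so it contains $\mathcal O_C(-1)$. Dualising gives a non-zero map $\omega_{\underline C}\to\mathcal O_C(-1)$. Hence $d\le-1$, and $d=-2$ if $\underline C=C$.

If $\mathfrak a$ is everywhere cyclic, it is locally isomorphic to $\mathcal O_\Gamma$, and $e\ge k-d$. Otherwise $\mathfrak a\otimes\mathcal O_C$ has length at least two, and $\underline C\ne C$ by Lemma 3.2. This proves both estimates.

Return to the original contraction. If $B$ has multiplicity $\ell\ge2$, the lines in $\operatorname{Ext}^1(S,S')$ give infinitely many bricks of class $[S]+[S']$, which has $\operatorname{rk}_i=1-\ell\ne0$. If $B=C$, then $e\ge3$, and the planes give infinitely many bricks of class $[S]+2[S']$, which has $\operatorname{rk}_i=-1$. ∎

*Proof of Theorem C.* The first assertion follows from Proposition 3.3. Suppose $\underline C=C$. For a non-zero subspace $V\subseteq\operatorname{Ext}^1(S,S')$, let $M_V$ be the corresponding extension of $S$ by $V^*\otimes S'$. Then $\operatorname{Hom}(M_V,M_{V'})\ne0$ exactly when $V'\subseteq V$.

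Since $e\ge3$, we can choose distinct lines $\lambda,\lambda'$ and distinct planes $\Pi,\Pi'$ with $\lambda'\not\subset\Pi$. In the torsion pair generated by $M_\lambda$ and $M_\Pi$, the objects $M_{\lambda'}$ and $M_{\Pi'}$ are torsion-free. Every form in its cone therefore vanishes on $[S]+[S']$ and on $[S]+2[S']$. These two classes span $\mathbf KX$. ∎

## § 4 From nef anticanonical bundles to flops

We show that condition (3) of Theorem A implies condition (4), beginning with the crepant case.

**§ 4.1 Trivial canonical bundle.** Suppose $X$ is normal and Gorenstein, with $\omega_X\cong\mathcal O_X$. By Grothendieck duality, the normalised dualising complex of $R$ is $\mathbf R\pi_*\omega_X[n]=R[n]$. So $R$ is a normal Gorenstein ring of dimension $n$, and $\pi$ is birational and crepant. Such a morphism is an isomorphism over the regular locus of $Z$, so $R$ is singular.

**Proposition 4.1.** *Suppose also that $\pi$ is algebraisable, $X$ is regular, and $\underline C$ is generically curvilinear. Then $Z$ is cDV.*

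*Proof.* Use the notation of §3.2, and put $D=\underline C\cap\Gamma$. Since $\mathfrak g\cong\omega_{\underline C}$, the length of $D$ is
$$\chi(\mathcal O_{\underline C})-\chi(\omega_{\underline C})=2 .$$

We claim that $\mathfrak a$ is cyclic at each $q\in D$. By Lemma 3.2 this holds if $\underline C$ is regular at $q$, or if $\Gamma$ is Gorenstein there. So assume both curves are singular at $q$.

Choose a non-zerodivisor $t$ in the maximal ideal of $\mathcal O_{Y,q}$ that generates the maximal ideal of $\mathcal O_{D,q}$. Write $Y_0,C_0,\Gamma_0$ for the local rings of $Y,\underline C,\Gamma$ at $q$, modulo $t$. Apply the snake lemma to multiplication by $t$ on
$$0\to\mathcal O_Y\to\mathcal O_{\underline C}\times\mathcal O_\Gamma\to\mathcal O_D\to0 .$$
It shows that the fiber product $C_0\times_{\mathbb C}\Gamma_0$ is the quotient of $Y_0$ by an ideal of length one, as happens for connected sums [AAM].

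The Artinian ring $Y_0$ is a complete intersection. So, in a minimal presentation of the fiber product, the number of relations exceeds the number of generators by at most one. Let $a,b\ge1$ be the embedding dimensions of $C_0$ and $\Gamma_0$. The fiber product has $a+b$ generators and at least $ab+a+b$ minimal relations. Hence $a=b=1$, so $\Gamma$ is Gorenstein at $q$. This proves the claim.

By Lemma 1.1 we have $R/(h)=\mathrm H^0(\mathcal O_Y)$, with maximal ideal $\mathrm H^0(\mathfrak a)$. The sheaf $\mathfrak a$ is identified with an ideal on the affine scheme $\Gamma$, so the cotangent space of $R/(h)$ is $\mathrm H^0(\mathfrak a/\mathfrak a^2)$. By the claim, $\mathfrak a/\mathfrak a^2$ is a cyclic $\mathcal O_D$-module, so it has length at most two. Thus $R$ has embedding dimension at most $n+1$, and $Z$ is a hypersurface.

A divisor over $Z$ centred at the closed point has centre of codimension at least $n-1$ on the regular scheme $X$. By crepancy, its log discrepancy is at least $n-1$. A theorem of Ishii–Reguera [IR] says that a singular normal hypersurface germ of dimension $n$, with minimal log discrepancy at least $n-1$, is cDV. (They use Mather–Jacobian discrepancies, which agree with the usual ones for normal hypersurfaces.) ∎

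**Lemma 4.2.** *Suppose $X$ is normal and Gorenstein, $\omega_X\cong\mathcal O_X$, and $Z$ is cDV. Then $\underline C$ is generically curvilinear, and condition (4) of Theorem A holds.*

*Proof.* General elements $h_1,\dots,h_{n-2}\in\mathfrak m$ cut out a Gorenstein surface $\bar X$ over a Du Val singularity $\bar Z$. The scheme $Z$ is regular along the punctured spectrum of $\bar Z$. So $\bar X\to\bar Z$ is an isomorphism there, and $\bar X$ is integral.

By adjunction, a generator of $\omega_{\bar Z}$ generates $\omega_{\bar X}$. Since $\bar Z$ is Du Val, this form is regular on any resolution $\rho\colon\widetilde X\to\bar X$. Thus $\omega_{\bar X}=\rho_*\omega_{\widetilde X}$ is an invertible sheaf that is also a module over the normalisation. This forces $\bar X$ to be normal. Hence $\underline C$ is generically curvilinear, and $\bar X\to\bar Z$ is a crepant partial resolution.

Such a partial resolution is a hyperplane section of a 3-fold flopping contraction over an isolated cDV singularity, namely a general one-parameter deformation [Pi]; see also [Sh, Introduction]. Let $\Lambda'$ be the algebra of that contraction. Two applications of Lemma 1.1 give
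$$\Lambda'\twoheadrightarrow\Lambda_{\bar X}=\Lambda/(h)\twoheadrightarrow\bar\Lambda .\qquad∎$$

**§ 4.2 The total space of the canonical bundle.** Let $\pi$ be algebraisable, with $X$ normal and Gorenstein and $-K_X$ nef. The total space of $\omega_X$ has trivial canonical bundle. Since $\omega_X^{-1}$ is globally generated, this total space is projective over the finitely generated $R$-algebra $\bigoplus_{m\ge0}\mathrm H^0(\omega_X^{-m})$. Let $X^\sharp\to\operatorname{Spec}R^\sharp$ be its completion at the homogeneous maximal ideal.

**Lemma 4.3.** *This is an algebraisable contraction with closed fiber $\underline C$. Restriction to the zero section gives a surjection $\Lambda^\sharp/\mathfrak m^\sharp\Lambda^\sharp\to\bar\Lambda$ matching the vertex idempotents.*

*Proof.* The construction can be made before completing $R$, so the result is algebraisable. It is a contraction because $\mathrm H^1(\omega_X^{-m})=0$ for all $m\geq 0$. The sections of $\omega_X^{-1}$ generate the ideal of the zero section, so the closed fiber is $\underline C$.

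We also have $\mathrm H^1(\mathcal M_i^\vee\otimes\omega_X^{-m})=0$. By uniqueness, the tilting bundle of $X^\sharp$ is therefore the pullback of $\mathcal V$. Its endomorphism algebra is $\prod_{m\ge0}\mathrm H^0(\mathcal End\,\mathcal V\otimes\omega_X^{-m})$, and the restriction map is projection to $m=0$. ∎

**Corollary 4.4.** *Under $(*)$, condition (3) of Theorem A implies condition (4).*

*Proof.* By Lemma 1.2 we may assume $\pi$ is algebraisable and $X$ is regular. Apply Proposition 4.1 and Lemma 4.2 to $X^\sharp$, and compose with the surjection of Lemma 4.3. ∎

**§ 4.3 Surfaces and 3-folds.** If $n\le2$, then $(*)$ already makes $\underline C$ generically curvilinear. In dimension three this follows from nefness.

**Proposition 4.5.** *Let $X$ be a 3-fold with cDV singularities that satisfies $(*)$. If $-K_X$ is nef, then $\underline C$ is generically curvilinear.*

*Proof.* By Lemma 1.2, $X$ is cut out of an algebraisable contraction by a regular sequence. Replace these equations by algebraic ones that agree with them to high order. This preserves $\underline C$ and the hypotheses, since Du Val singularities are finitely determined. So we may assume $\pi$ is algebraisable.

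Choose a general $s\in\mathrm H^0(\omega_X^{-1})$, and then a general $h\in\mathfrak m$. Let $X^\flat\subset X^\sharp$ be the divisor of $h+s\in\mathfrak m^\sharp$. Its local equation is $h+s\xi=0$, where $\xi$ is the fiber coordinate. Where $s\ne0$, it is locally isomorphic to $X$.

By Bertini's theorem, the zeros of $s$ on the curves $C_i$ are simple and lie at smooth points of $X$. At such a zero, choose formal coordinates $s,x,y$ with $C_i=\{x=y=0\}$, and write $h=h_0(x,y)+sh_1$. Then $h_1\in(x,y)$. Also $h_0\ne0$, because $I$ is not contained in $(s)$. The equation becomes
$$s(\xi+h_1)+h_0(x,y)=0,$$
which defines a smooth point or a singularity of type cA.

So $X^\flat$ is a 3-fold with cDV singularities and trivial canonical bundle, regular at the generic points of $\underline C$. Hence no crepant divisor over $X^\flat$ has centre in $\underline C$. By Lemma 1.1 and §4.1, the base $Z^\flat$ of its contraction is a Gorenstein canonical 3-fold singularity, with no crepant divisor centred at the closed point.

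By Reid's theorem such a singularity is cDV [KM, Lemma 5.30 and Theorem 5.35]. Now apply Lemma 4.2 to $X^\flat$, whose closed fiber is $\underline C$. ∎

**§ 4.4 The classification.** We can now assemble the main results.

*Proof of Theorem A.* The implication (1)⇒(2) is Proposition 2.4. If (2) holds, then $\underline C$ is generically curvilinear by Proposition 3.1, since $\mathbf KX$ is countable. Proposition 3.3 then shows that $-K_X$ is nef, which gives (3). The implication (3)⇒(4) is Corollary 4.4, and (4)⇒(1) follows from Theorem 2.2 and Proposition 2.3. The final assertion is §4.3. ∎

*Proof of Theorem B.* Part (1) follows from (2.1) and Proposition 2.3(1). Part (2) follows from Proposition 2.3(1) and Theorem 2.2. Part (3) follows from Theorem 2.2, because every brick of $H$ lies in $\bar H$, which is a full subcategory of $H'$. ∎

*Remark 4.6.* The inequality (3.1) holds for every contraction with irreducible closed fiber. So if $\underline C=C$ and $\deg(I\otimes\mathcal O_C)\ge3$, the proof of Theorem C gives an intermediate heart with cone $0$. Each of the following examples has this property, and satisfies condition (3) of Theorem A.

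* Let $X$ be the quotient of the total space of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$ by $\pm1$, acting on the fibers. It has hypersurface singularities and trivial canonical bundle, but is singular along $C$. Here $I\otimes\mathcal O_C=\mathcal O(2)^{\oplus3}$.
* Let $X$ be the flipping side of Francia's flip, the quotient of $\mathbb C^4$ by $\mathbb C^*$ with weights $(2,1,-1,-1)$. It is terminal and $-K_X$ is ample, but it has a point of type $\frac12(1,1,1)$. The globally generated sheaf $I\otimes\mathcal O_C$ has rank two and needs five generators at that point, so its degree is at least three.

Thus both halves of $(*)$ are needed.
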